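\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem*{que}{Question}
\theoremstyle{definition}
\newtheorem{say}[TEO]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf A}
\newcommand{\RR}{\mathsf R}
\newcommand{\Pl}{\mathsf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tC}{\tilde C}
\newcommand{\tX}{\tilde X}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Special subvarieties of the Prym loci via gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct special subvarieties of $\A_g$ in the Prym loci of \'etale double covers and of double covers with two branch points. Colombo, Frediani, Ghigi and Penegini found Shimura curves in these loci with $g\le 12$ and $g\le 8$ respectively. With their definition of generic containment we reach $g=35$ and $g=16$. In these examples the general point comes from a nodal cover. Using smooth covers only, we reach $g=10$ in the ramified case. If the subvariety is only required to lie in the Prym locus and to contain an irreducible abelian variety, there is no bound on $g$. We determine the largest dimension of such a special subvariety for every $g\geq 6$; it is about $5g/2$. Finally, for covers with $4$, $6$ or $8$ branch points we find special families of Prym varieties of smooth covers in every dimension $g\geq 4$.
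\end{abstract}

\maketitle

\section{Introduction}

Let $\RR_{h,b}$ be the moduli space of connected double covers $\tC\to C$ of smooth complex curves, where $C$ has genus $h$ and there are $b$ branch points. The Prym variety $P(\tC,C)\subset J\tC$ has dimension $h-1+b/2$. For $b>0$ the theta divisor induces on it a polarization of type $(1,\dots,1,2,\dots,2)$, with $h$ entries equal to $2$. For $b=0,2$ the induced polarization is twice a principal one, so there are Prym maps
\[
\RR_{g+1,0}\longrightarrow \A_g,\qquad \RR_{g,2}\longrightarrow \A_g .
\]
We call their images $\Pl_g$ and $\Pl_{g,[2]}$. Throughout the paper $g$ is the dimension of the Prym variety. The closures of these images are the \emph{unramified} and the \emph{ramified Prym locus}. By \cite{b} we have $\overline{\Pl}_{g,[2]}\subset\overline{\Pl}_g$, and both loci contain the Torelli locus.

The Coleman--Oort conjecture predicts that for large $g$ no special subvariety of positive dimension lies in the Torelli locus and contains the Jacobian of a smooth curve. See \cite{mo} for a survey; a proof for $g\geq 1000$ is given in the recent preprint \cite{chen}. Colombo, Frediani, Ghigi and Penegini \cite{cfgp} raised the same problem for Prym varieties. Let $\Pl$ be $\Pl_g$ or $\Pl_{g,[2]}$. They call a subvariety $Z\subset \A_g$ \emph{generically contained} in the Prym locus if
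\begin{itemize}
\item[(G1)] $Z\subset\overline{\Pl}$;
\item[(G2)] some point of $Z$ is irreducible, that is, not a product of polarized abelian varieties;
\item[(G3)] $Z\cap \Pl\neq\emptyset$.
\end{itemize}
We will also consider a stronger form of the last condition:
\begin{itemize}
\item[(G3$'$)] a dense open subset of $Z$ lies in $\Pl$.
\end{itemize}

\begin{que}[\cite{cfgp}]
When $g$ is large, can a special subvariety of $\A_g$ of positive dimension satisfy \textup{(G1)}, \textup{(G2)} and \textup{(G3)}?
\end{que}

A computer search among families of Galois covers of $\PP^1$ gave in \cite{cfgp} 43 Shimura curves in the unramified locus, all with $g\le 12$, and 8 in the ramified locus, all with $g\le 8$. These satisfy (G3$'$). The method was extended to arbitrary $b$ by Frediani and Grosselli \cite{fg}, and to families of higher dimension by Frediani, Grosselli and Mohajer \cite{fgm}. The Prym varieties in the special families of these two papers have dimension at most $18$. It is expected in \cite{fg} that, for arbitrary $b$, there are no examples in high dimension. Some evidence comes from the results on abelian covers in \cite{moh} and from the bounds on totally geodesic germs in \cite{cf1,cf2}.

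Our first result extends both parts of the main theorem of \cite{cfgp}.

\begin{TEO}\label{A}
\textup{(1)} For $g=26,28,29,35$ there is a Shimura curve generically contained in the unramified Prym locus of $\A_g$. For $g=32,34$ there are a special surface and infinitely many Shimura curves with this property.

\textup{(2)} The following are generically contained in the ramified Prym locus: a special threefold and infinitely many Shimura curves in $\A_9$, a Shimura curve in $\A_{10}$, and a special subvariety of dimension $6$ in $\A_{16}$. The examples in $\A_9$ and $\A_{10}$ satisfy \textup{(G3$'$)}.
\end{TEO}

Without condition (G3) there is no bound on $g$, and we obtain a sharp result. Write $g=4k+s$ with $0\le s\le 3$, and set
\[
d(g):=10k+\frac{s(s+1)}2,\qquad\text{so that}\qquad \frac{5g}2-2\le d(g)\le \frac{5g}{2}.
\]
For comparison, the two Prym loci have dimension $3g$ and $3g-1$ when $g\geq 5$.

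\begin{TEO}\label{B}
Let $g\geq 6$ and consider either of the two Prym loci.

\textup{(1)} The largest dimension of a special subvariety satisfying \textup{(G1)} and \textup{(G2)} is exactly $d(g)$. Infinitely many Shimura curves satisfy \textup{(G1)} and \textup{(G2)}.

\textup{(2)} There is a special threefold satisfying \textup{(G1)} and \textup{(G2)} whose general point is the Prym variety of a cover of an irreducible curve with two nodes.
\end{TEO}

With four, six or eight branch points no nodes are needed, so the expectation of \cite{fg} fails.

\begin{TEO}\label{C}
Let $b\in\{4,6,8\}$ and $g\geq 4$. There is a family of double covers of smooth curves with $b$ branch points whose Prym varieties are irreducible, have dimension $g$, and fill a dense subset of a special subvariety. This subvariety has dimension $3$ for $b=4,6$ and dimension $1$ for $b=8$.
\end{TEO}

We do not settle the Question. For the subvarieties of Theorem \ref{B} we do not claim (G3). For those of Theorem \ref{A} with $g\geq 16$ we prove (G3) but do not claim (G3$'$).

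Let us describe the construction. We assemble a double cover from smaller ones, so that its Prym variety is isogenous to the product of theirs. Some pieces are fixed and have complex multiplication (CM), while the others move in special families. We assemble the pieces either by identifying ramification points or by taking a fibre product. The first method always stays in the Prym locus, but it gives nodal covers. When the pieces are suitably placed over $\PP^1$, Donagi's tetragonal construction \cite{donagi} replaces the nodal cover by a smooth one with the same Prym variety. This gives (G3).

The idea of keeping a CM factor fixed was used for the Torelli locus in \cite{gm,fgs}. Prym varieties of fibre products over $\PP^1$ go back to Mumford \cite{mumford}. Debarre \cite{deb} studied those over an elliptic curve, together with the principally polarized abelian varieties built from two subvarieties of type $(1,\dots,1,2)$. No computer calculation is needed in our arguments.

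The paper is organized as follows.

Section 2 collects the facts on special subvarieties that we use, and an irreducibility criterion.

Section 3 treats gluing and the tetragonal construction, and section 4 treats fibre products.

Sections 5 and 6 contain the examples, which prove Theorems \ref{A} and \ref{C}.

Theorem \ref{B} is proved in section 7.

\section{Special subvarieties of $\A_g$}

\begin{say}
For special subvarieties we follow \cite[\S 3]{mo}. A family of polarized abelian varieties over an irreducible variety $T$ will be called \emph{special of dimension $d$} if the closure of its image in the moduli space is a special subvariety of dimension $d$. This means that the period map is generically submersive onto the Hermitian domain of the generic Mumford--Tate group, and that this domain has dimension $d$. So the property depends only on the rational variation of Hodge structure. Products and projections of special subvarieties are special. This gives the following standard facts.
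\end{say}

\begin{LEM}\label{formal}
\textup{(a)} Being special of dimension $d$ is preserved by isogenies, by changes of polarization and by dominant base changes.

\textup{(b)} A constant family is special if and only if its fibre is CM.

\textup{(c)} If $\mathcal A_i\to T_i$ is special of dimension $d_i$, then $\prod\mathcal A_i\to\prod T_i$ is special of dimension $\sum d_i$.

\textup{(d)} If $\mathcal A_1\times_T\dots\times_T\mathcal A_n$ is special of dimension $d$, then each $\mathcal A_i\to T$ is special, of dimension $d_i$ say, and $d\le\sum d_i$.
\end{LEM}

The next criterion is proved in \cite[\S 3]{fgp}; see \cite[\S 2]{fg} for non-principal polarizations.

\begin{TEO}\label{crit}
Let a finite group $G$ act fibrewise on a family of polarized abelian varieties. If $\dim (S^2H^{1,0})^G$ equals the dimension of the image of the family in the moduli space, then the family is special. In particular a polarized abelian variety with $(S^2H^{1,0})^G=0$ is CM.
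\end{TEO}

We also use that the curves $y^m=x^a(x^n\pm1)$ have CM Jacobians, since they are dominated by Fermat curves.

\begin{LEM}\label{curves}
\textup{(a)} Let $Z$ be a special subvariety of dimension at least $2$ that contains a Shimura curve. Then every dense open subset of $Z$ meets infinitely many Shimura curves contained in $Z$.

\textup{(b)} Let $\{B_t\}$ be a special family of dimension $1$ with a CM fibre $B_0$, and let $A$ be CM. Let $Z$ be the special surface given by a family isogenous to $\{A\times B_t\times B_{t'}\}$. Then infinitely many Shimura curves in $Z$ pass through the point $t=t'=0$.
\end{LEM}

\begin{proof}
Recall that the rational points of a connected linear group over $\Q$ are dense in its real points. In (a), the translates of the curve by the rational points of the generic Mumford--Tate group of $Z$ are therefore dense in $Z$.

In (b), let $\Delta$ be the disc uniformizing the family $\{B_t\}$, and let $o\in\Delta$ correspond to $B_0$. The Mumford--Tate group of $B_0$ is a torus. It fixes $o$ and contains the Hodge circle, which acts on $\Delta$ by all the rotations about $o$. So its rational points give infinitely many rotations. Their graphs in $\Delta\times\Delta$ are rational translates of the diagonal, hence they uniformize Shimura curves. They pass through $(o,o)$ with distinct tangent directions. An algebraic curve has finitely many branches at a point, so we get infinitely many curves.
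\end{proof}

In the next lemma abelian subvarieties carry the induced polarization.

\begin{LEM}\label{irr}
Let $\tau$ be an involution of a polarized abelian variety $P$. Assume that $P_1:=\im(1+\tau)$ and $P_2:=\im(1-\tau)$ are nonzero.

\textup{(a)} If $P_1$ and $P_2$ are irreducible and $P$ is not, then either $P=P_1\times P_2$, or $P_1\cong P_2$ and their polarizations are divisible by $2$.

\textup{(b)} Assume that $P$ is principally polarized, of dimension at least $3$. Assume that the polarization of each $P_i$ has type $(1,\dots,1,2)$ and is the pull-back of the theta divisor by a homomorphism to the Jacobian of a smooth curve. Then $P$ is irreducible.
\end{LEM}

\begin{proof}
(a) The irreducible factors of $P$ are unique as subvarieties \cite{deb2}, so $\tau$ permutes them. Each orbit contributes a direct factor to $P_1$ and one to $P_2$, not both zero. Hence there are at most two orbits, and if there are two then $P=P_1\times P_2$. If there is one, then $P=F\times F$ and $\tau$ exchanges the factors. In this case $P_1$ and $P_2$ are the diagonal and the antidiagonal.

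(b) If $P_i$ were reducible, one of its factors would be principally polarized. This factor would embed in the Jacobian as a nonzero proper principally polarized subvariety, which is impossible. So (a) applies. The first alternative is excluded because $P$ is principally polarized. The second forces $\dim P_1=\dim P_2=1$.
\end{proof}

\section{Special subvarieties in the unramified Prym locus}

\begin{DEF}
A \emph{Beauville cover} is a connected stable curve $\tX$ with an involution $\sigma$ whose fixed points are exactly the nodes, and which preserves both branches at every node.
\end{DEF}

A smooth Beauville cover is an \'etale double cover. A singular one is obtained from connected double covers $\tX_i\to X_i$ of smooth curves, called its \emph{components}, by identifying all their ramification points in pairs.

\begin{say}\label{beau}
We use the following results of Beauville \cite[\S\S 3, 5, 6]{b}. A Beauville cover has a principally polarized Prym variety $P(\tX)$, which is isogenous to $\prod P(\tX_i,X_i)$, and the construction works in families. The nodes can be smoothed independently, keeping the involution. Every irreducible point of $\overline{\Pl}_g$ is the Jacobian of a smooth curve or the Prym variety of a Beauville cover.

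The lattice of $P(\tX)$ is found by smoothing. The first homology of a nearby smooth fibre surjects onto $H_1(\tX,\Z)$. The kernel is spanned by the vanishing cycles, which are $\sigma$-invariant. Hence the usual description of the Prym variety of an \'etale cover specializes to
\begin{equation}\label{lattice}
P(\tX)=\big(H^0(N,K_N)^-\big)^*/\Lambda,\qquad \Lambda=(1-\sigma)H_1(\tX,\Z)\subset H_1(N,\Z)^- .
\end{equation}
Here $N=\bigsqcup\tX_i$ is the normalization. The polarization is the unimodular form $\frac12Q$ on $\Lambda$, where $Q$ is the intersection form.

If a component $\tX_i$ has exactly two ramification points, then $(1-\sigma)H_1(\tX_i,\Z)=H_1(\tX_i,\Z)^-$ is a unimodular sublattice of $\Lambda$. So $P(\tX_i,X_i)$ is a direct factor of $P(\tX)$. In particular the Prym varieties of Beauville covers with one node are the points of $\Pl_{g,[2]}$. Smoothing all the nodes but one, we see that $P(\tX)\in\overline{\Pl}_{g,[2]}$ for every singular $\tX$.
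\end{say}

\begin{TEO}\label{glue}
Let $\tX$ be a singular Beauville cover. Assume that each component $\tX_i\to X_i$ belongs to a family of smooth double covers whose Prym varieties form a special family of dimension $d_i\geq0$. Then $P(\tX)$ lies on a special subvariety $Z\subset\overline{\Pl}_{g,[2]}\subset\overline{\Pl}_g$ of dimension $\sum d_i$.
\end{TEO}

\begin{proof}
Let $T_i$ be the base of the $i$-th family. After a finite base change the ramification points are sections. Over $\prod T_i$ we identify these sections in pairs, following the pattern of $\tX$. This gives a family of singular Beauville covers containing $\tX$. Its Prym varieties lie in $\overline{\Pl}_{g,[2]}$, and their family is isogenous to the product of the given ones. Lemma \ref{formal} concludes the proof.
\end{proof}

\begin{say}\label{frames}
To find smooth covers on $Z$ we use the tetragonal construction, in the following form. Let $V=\R^4$ with its standard basis $e_1,\dots,e_4$. Let $L$ be the lattice of integer vectors with even coordinate sum. Let $W$ be the group of signed permutations with an even number of minus signs, that is the Weyl group of type $D_4$. Set
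\begin{gather*}
F':=\{\pm e_1,\dots,\pm e_4\},\\
F'':=\{\tfrac12(\pm1,\pm1,\pm1,\pm1)\ \text{with an even number of minus signs}\}.
\end{gather*}
Both sets are $W$-stable and consist of an orthonormal basis and its negatives. In both cases the sums of two orthogonal elements are the $24$ roots $\pm e_i\pm e_j$. These generate $L$, and their reflections generate $W$. So $L$ and $W$ have the same description in a basis taken from $F''$ as in the standard one.

Let $Y\to\PP^1$ be a Galois cover with group $G\subset W$ and branch set $S$. Assume that no local monodromy $\gamma_s$, $s\in S$, equals $-1$. For $F=F'$ or $F''$ put
\[
N_F:=(Y\times F)/G .
\]
This is a smooth, possibly disconnected curve, with an involution $\sigma$ induced by $f\mapsto -f$. The points over $s$ correspond to the orbits $O$ of $\gamma_s$ on $F$. The fixed points of $\sigma$ correspond to the \emph{symmetric} orbits, those with $O=-O$. The number of symmetric orbits is even because $\gamma_s\in W$, and it is less than four because $\gamma_s\neq-1$. So each fibre contains either no fixed point or two. Identifying the two whenever they occur, we get a nodal curve $\tX_F$.
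\end{say}

The next statement is a case of Donagi's theorem \cite{donagi}. We include a proof, since we need it for reducible curves.

\begin{PROP}\label{tetra}
If $\tX_{F'}$ and $\tX_{F''}$ are connected and stable, then $P(\tX_{F'})\cong P(\tX_{F''})$ as principally polarized abelian varieties.
\end{PROP}

\begin{proof}
The map $\R[F]^-\to V$, $[f]-[-f]\mapsto f$, is a $G$-equivariant isomorphism that halves scalar products. It identifies the anti-invariant real chains on $N_F$ with $(C_*(Y,\R)\otimes V)_G$, and hence
\[
H_1(N_F,\R)^-\cong (H_1(Y,\R)\otimes V)_G .
\]
The complex structure and the intersection form on the left come from those of $Y$ and from the scalar product of $V$, in the same way for both choices of $F$. By \eqref{lattice} it remains to show that the two lattices $\Lambda$ agree.

Join a base point of $\PP^1$ to the points of $S$ by arcs that meet only at the base point. Lift them to arcs $a_s$ in $Y$ with a common origin, so that $\gamma_s$ generates the stabilizer of the end point of $a_s$. The preimage in $\tX_F$ of the union of the arcs is a connected graph with edges $(a_s,f)$. Its complement is a union of discs, so its cycles generate $H_1(\tX_F,\Z)$. Let $K_s\subset\Z[F]$ be generated by the differences $[f]-[f']$ for which $(a_s,f)$ and $(a_s,f')$ have the same end point. The cycles of the graph are the chains
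\[
\sum_s a_s\otimes n_s,\qquad n_s\in K_s,\quad \sum_s n_s=0 .
\]
Applying $1-\sigma$ gives $\sum a_s\otimes\ev(n_s)$, where $\ev:\Z[F]\to V$ sends $[f]$ to $f$.

We claim that $\ev(K_s)=L\cap(1-\gamma_s)V$. Choose a basis in $F$ that contains one orbit from each pair $\{O,-O\}$ of non-symmetric orbits. Such an orbit contributes to $\ev(K_s)$ the integer vectors supported on it with coordinate sum zero. The symmetric orbits have been identified, so they contribute the integer vectors with even sum supported on the remaining coordinates. On the other hand $(1-\gamma_s)V$ is defined by the vanishing of the coordinate sum on each non-symmetric orbit. This proves the claim.

So every element of $\Lambda$ is represented by a chain
\begin{equation}\label{chains}
\sum_s a_s\otimes r_s,\qquad r_s\in L\cap(1-\gamma_s)V,\quad \sum_s r_s=0 .
\end{equation}
Conversely, given such a chain, write $r_s=\ev(n_s)$ with $n_s\in K_s$. Then $\sum n_s$ lies in $\ker\ev$, so it equals $(1+\sigma)m$ for some $m\in\Z[F]$ of degree zero. Since the graph is connected, $m=\sum m_s$ with $m_s\in K_s$. Replacing $n_s$ by $n_s-(1+\sigma)m_s$ we obtain a cycle with the same $r_s$. Thus $\Lambda$ is the set of classes of the chains \eqref{chains}, and this does not depend on $F$.
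\end{proof}

\begin{say}\label{mum}
To check (G2) at a smooth cover we use Mumford's theorem \cite[p.~344]{mumford}: the Prym variety of an \'etale double cover of a non-hyperelliptic curve is irreducible. Recall also that on a hyperelliptic curve an automorphism other than the identity and the hyperelliptic involution has at most four fixed points.
\end{say}

\section{Special subvarieties in the ramified Prym locus}

\begin{say}\label{fibre}
Let $D_1\to E$ and $D_2\to E$ be double covers of a smooth curve, with branch sets $B_1$ and $B_2$, neither contained in the other. Let $\tC$ be the normalization of $D_1\times_ED_2$, with projections $\pi_i:\tC\to D_i$. Let $\sigma$ be the involution that acts nontrivially on both factors, and put $C=\tC/\sigma$. The cover $\tC\to C$ has $2\,|B_1\cap B_2|$ branch points.

Since $\pi_i$ is ramified, $\pi_i^*$ embeds $P_i:=P(D_i,E)$ in $P(\tC,C)$. If $\tau$ is the involution of $\pi_1$, then $P_1$ and $P_2$ are the images of $1+\tau$ and $1-\tau$ on $P(\tC,C)$. In particular
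\[
P(\tC,C)\sim P_1\times P_2 .
\]
The theta divisor of $\tC$ restricts on $P_i$ to twice the polarization induced by $JD_i$.
\end{say}

\begin{TEO}\label{ell}
Fix an elliptic curve $E$. For $i=1,2$ consider a family of ramified double covers of $E$ over a base $T_i$, with branch points given by sections. Assume that their Prym varieties have dimension $g_i$ and form a special family of dimension $d_i$, and that $g:=g_1+g_2\geq3$. Assume also that the second family has a branch point $z$ such that $q-z\in E$ is non-constant on $T_2$ for every other branch point $q$.

Then there is a special subvariety of $\A_g$ of dimension $d_1+d_2$ that satisfies \textup{(G1)}, \textup{(G2)} and \textup{(G3$'$)} for the ramified Prym locus. It is given by a family isogenous to the product of the two families of Prym varieties.
\end{TEO}

\begin{proof}
Choose a branch point $z_1$ of the first family and translate the second cover by $z_1-z$. Its branch points become $z_1$ and the points $z_1+(q-z)$. By assumption, on a dense open subset of $T_1\times T_2$ the only common branch point is $z_1$. There the construction in \ref{fibre} gives smooth covers with two branch points. Their Prym varieties form a special family of dimension $d_1+d_2$ by Lemma \ref{formal}. The principal polarization restricts on $P_i$ to the one induced by $JD_i$, which has type $(1,\dots,1,2)$. So these Prym varieties are irreducible by Lemma \ref{irr}(b).
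\end{proof}

\section{Examples in the unramified Prym locus}

In this section we prove Theorem \ref{A}(1).

\subsection{The moving component}
Consider the curves of genus $5$
\[
H_t:\quad y^2=(x^6-1)(x^6+tx^3+1),\qquad t\neq\pm2 .
\]
Their Jacobians form one of the special families of \cite{fgp}. Let us check this directly. The automorphisms $\alpha(x,y)=(\zeta_3x,y)$ and $\beta(x,y)=(1/x,iy/x^6)$ act on the forms $\omega_j=x^jdx/y$, $0\le j\le4$, by
\[
\alpha^*\omega_j=\zeta_3^{\,j+1}\omega_j,\qquad \beta^*\omega_j=i\,\omega_{4-j}.
\]
The $\alpha$-invariant symmetric tensors are spanned by $\omega_0\omega_1$, $\omega_0\omega_4$, $\omega_1\omega_3$, $\omega_2^2$ and $\omega_3\omega_4$. Among them only the multiples of $\omega_0\omega_1-\omega_3\omega_4$ are $\beta$-invariant. The quotient map by $\langle\alpha,\beta\rangle$ is $x^3+x^{-3}$. It is branched at $\infty,\pm2,-t$, so the family is not constant. By Theorem \ref{crit} the family $\{JH_t\}$ is special of dimension $1$. Note that $H_0$ is the CM curve $y^2=x^{12}-1$.

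\subsection{The examples in $\A_g$ for $g=26,28,29,32,34,35$}
Put $u=x^{12}-1$ and take $v,w$ from a row of Table 1. The column $m$ gives the number of branch points of the cyclic cover $y^4=w$ of $\PP^1$.

\[
\begin{array}{|c|c|c|c|c|}
\hline
v & w & m & g & \dim Z\\
\hline
x^{24}-1 & x^{12}+1 & 12 & 10+5+11=26 & 1\\
x^{24}-1 & x^2(x^{12}+1) & 14 & 12+5+11=28 & 1\\
x(x^{24}-1) & x(x^{12}+1) & 14 & 12+5+12=29 & 1\\
x^{12}+1 & x^{24}-1 & 24 & 22+5+5=32 & 2\\
x^{12}+1 & x^2(x^{24}-1) & 26 & 24+5+5=34 & 2\\
x(x^{12}+1) & x(x^{24}-1) & 26 & 24+5+6=35 & 1\\
\hline
\end{array}
\]
\begin{center}Table 1\end{center}
\medskip

In every row $uvw$ is a square. Let $Y$ be the curve with function field $\Co(x,\sqrt[4]{w},\sqrt u)$; this field contains $\sqrt v$. The Galois group $G\cong\Z/4\times\Z/2$ acts on $V=\Co\oplus\R\oplus\R$ through its characters on $\sqrt[4]w$, $\sqrt u$ and $\sqrt v$. This identifies it with
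\[
\{(\zeta,\epsilon,\epsilon')\ :\ \epsilon,\epsilon'=\pm1,\ \zeta^2=\epsilon\epsilon'\}\subset W .
\]
A local monodromy equal to $-1$ could only occur at a root of $u$ where $w$ vanishes to order $2$ modulo $4$. There is no such point, so \ref{frames} applies.

The orbits of $G$ on $F'$ give
\[
N_{F'}=\{y^4=w\}\sqcup\{y^2=u\}\sqcup\{y^2=v\},\qquad \sigma(x,y)=(x,-y).
\]
In the first three rows the last component is glued to both of the others. In the last three rows the first component is. So $\tX_{F'}$ is connected, and it is stable because all components have genus at least $2$.

Each of the two faithful characters of $\Z/4$ occurs $m-2$ times in the first cohomology of $y^4=w$. Hence the Prym variety of the first component has dimension $m-2$. Those of the other two components are their Jacobians. This gives the values of $g$ in the table. All three Prym varieties are CM.

Now let the component $y^2=u$ move in the family $H_t$. When $v=x^{12}+1$ the third component is also isomorphic to $H_0$, and we let it move independently. Theorem \ref{glue} gives a special subvariety $Z\subset\overline{\Pl}_g$ through $P(\tX_{F'})$, of the dimension listed in the table.

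The group $G$ acts simply transitively on $F''$. So $N_{F''}=Y$, and $\sigma$ is the element $-1\in G$. This element is not a local monodromy and is not a square in $G$, so it acts freely. Hence $\tX_{F''}=Y$ is a smooth \'etale double cover of $C=Y/\sigma$. By Proposition \ref{tetra} its Prym variety is $P(\tX_{F'})\in Z$. This proves (G3).

The curve $C$ is a cyclic cover of $\PP^1$ of degree $4$, totally ramified over the simple zeros of $w$. There are at least $12$ of these, so $C$ is not hyperelliptic and $P(Y,C)$ is irreducible by \ref{mum}. This proves (G2).

For $g=32,34$, Lemma \ref{curves}(b) gives infinitely many Shimura curves in $Z$ through $P(Y,C)$. Each of them satisfies (G1), (G2) and (G3). Theorem \ref{A}(1) is proved. \qed

\section{Examples in the ramified Prym loci}

Examples 1, 2 and 3 prove Theorem \ref{A}(2), and Example 4 proves Theorem \ref{C}. We use the following special families of Jacobians:
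\begin{itemize}
\item family (4) of \cite{moonen}: $y^2=x(x^2-1)(x^2-t)$, of genus $2$ and dimension $1$;
\item family (14) of \cite{moonen}: $y^6=x^2(x-1)^2(x-t)^3(x-t')^3$, of genus $4$ and dimension $2$;
\item family (15) of \cite{moonen}: $y^8=x^2(x-1)^5(x-t)^4$, of genus $5$ and dimension $1$;
\item family (40) of \cite{fgp}: $SL(2,\mathbb F_3)$-covers of $\PP^1$ with branching orders $(2,3,3,3)$, of genus $7$ and dimension $1$.
\end{itemize}

\medskip\noindent\textbf{Example 1.} $g=9$.

Let $E$ be the elliptic curve with $j=0$. The quotient of a curve of family (40) by the centre of $SL(2,\mathbb F_3)$ is an $A_4$-cover of $\PP^1$ with branching orders $(3,3,3)$, so it is $E$ (compare \cite[Example 42]{cfgp}). The quotient of a curve of family (14) by $y\mapsto-y$ is $y^3=x^2(x-1)^2$, which is again $E$. By Lemma \ref{formal} the Prym varieties of these two families of double covers form special families, with $(g_1,d_1)=(6,1)$ and $(g_2,d_2)=(3,2)$.

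In the second family the branch set consists of the fibres over $t$ and $t'$. It has the form $\mu_3z\cup\mu_3z'$ with $z,z'\in E$ general, where $\mu_n$ is the group of $n$-th roots of unity. So Theorem \ref{ell} applies, after a finite base change, and gives a special threefold. Fixing a CM member of the second family gives a Shimura curve in it. By Lemma \ref{curves}(a), infinitely many Shimura curves meet a dense open subset consisting of irreducible points of $\Pl_{9,[2]}$.

\medskip\noindent\textbf{Example 2.} $g=10$.

Let $E$ be the curve $y^2=x^4+1$, which has $j=1728$. Adjoining a square root of $x(x^4-1)$ gives a double cover $D_1\to E$. Its Prym variety is isogenous to the product of the Jacobians of $y^2=x(x^4-1)$ and $y^2=x(x^8-1)$. So it is CM, and $(g_1,d_1)=(6,0)$.

The quotient of a curve of family (15) by $y\mapsto -y$ is $y^4=x^2(x-1)$, which is isomorphic to $E$. The branch set consists of the four points over $0,1,\infty$, which do not move, and of a general orbit $\mu_4z$. Here $(g_2,d_2)=(4,1)$, and Theorem \ref{ell} gives a Shimura curve.

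\medskip\noindent\textbf{Example 3.} $g=16$.

Consider the octahedron with vertices $0,\infty,\pm1,\pm i$ and put
\[
u=x^{12}-33x^8-33x^4+1,\qquad v=x(x^4-1)\,u .
\]
The roots of $u$ are the midpoints of the edges. The curves $y^2=u$ and $y^2=v$ have genus $5$ and $8$, and their Jacobians are CM \cite{mp}. Here is the verification by Theorem \ref{crit}. The semi-invariants of the binary octahedral group are generated by forms of degree $6$, $8$, $12$, whose characters are respectively the sign, the trivial one and the sign. By the Clebsch--Gordan formula, a nonzero invariant in $S^2H^{1,0}$ would give for the first curve a semi-invariant of degree $8$, $4$ or $0$ with the sign character. For the second curve it would give an invariant of degree $14$, $10$, $6$ or $2$. Neither exists.

Let $E\to\PP^1$ be a double cover branched at four points $q_1,\dots,q_4$ that are not vertices. Let $D\to E$ be a double cover branched at six points, one over each vertex. The monodromy group $G$ of
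\begin{equation}\label{three}
\{y^2=u\}\sqcup\{y^2=v\}\sqcup D\longrightarrow\PP^1
\end{equation}
acts by signed permutations, the three curves corresponding to $\{\pm e_1\}$, $\{\pm e_2\}$ and $\{\pm e_3,\pm e_4\}$. The local monodromies are as follows:
\begin{itemize}
\item $\diag(1,-1,-1,1)$ or $\diag(1,-1,1,-1)$ at a vertex;
\item $\tau:=\diag(-1,-1,1,1)$ at a root of $u$ different from the $q_i$;
\item a reflection $\rho$ in $e_3\pm e_4$ at $q_i$, if $u(q_i)\neq0$;
\item $\tau\rho$ at $q_i$, if $u(q_i)=0$.
\end{itemize}
They lie in $W\setminus\{-1\}$, so \ref{frames} applies and \eqref{three} is $N_{F'}$. The curve $\tX_{F'}$ is obtained by gluing $y^2=v$ to $y^2=u$ at twelve points and to $D$ at six points. Its Prym variety has dimension $5+8+3=16$.

The Prym map on $\RR_{1,6}$ is dominant. Indeed its codifferential is the multiplication map \cite{lo}, which is injective because a plane cubic lies on no conic. Letting $D\to E$ vary in $\RR_{1,6}$, Theorem \ref{glue} gives a special subvariety $Z\subset\overline{\Pl}_{16,[2]}$ of dimension $6$. The point $P(\tX_{F'})$ stays in $Z$ when the $q_i$ move.

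The group $G$ contains the eight diagonal elements of $W$, which act simply transitively on $F''$. So $N_{F''}$ is connected. All the local monodromies are involutions, and only $\tau\rho$ sends some $f\in F''$ to $-f$. Thus, if exactly one $q_i$ is a root of $u$, the involution $\sigma$ has exactly two fixed points on $N_{F''}$. Proposition \ref{tetra} then gives a point of $Z\cap\Pl_{16,[2]}$, and (G3) holds.

If no $q_i$ is a root of $u$, we get instead an \'etale cover $N_{F''}\to C$. The element $\tau$ is central in $G$, so it induces an involution of $C$. This involution fixes the $24$ points over the roots of $u$. The quotient $C/\tau$ is a double cover of $\PP^1$ ramified over the six vertices, so it is not rational. By \ref{mum} the curve $C$ is not hyperelliptic, and (G2) holds.

\medskip\noindent\textbf{Example 4.} $b=4,6,8$ and any $g\geq4$.

We apply \ref{fibre} with $E=\PP^1$ and with the CM curve of genus $g-2$
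\[
D_1:\quad y^2=x(x^{2g-4}-1).
\]
Its branch set contains $0,\infty,\pm1$. For $b=4$ let $D_2$ be the genus $2$ curve branched at $0,\infty$ and four general points. For $b=6$ let it be branched at $0,\infty,1$ and three general points. In both cases the Jacobians $JD_2$ dominate $\A_2$. For $b=8$ let $D_2$ be a general curve of family (4).

In each case $|B_1\cap B_2|=b/2$, so $\tC\to C$ has $b$ branch points. We have $P(\tC,C)\sim JD_1\times JD_2$. By Lemma \ref{formal} this family is special, of dimension $3$, $3$ and $1$ respectively.

The subvarieties $JD_i$ carry twice their principal polarization, so they are irreducible. For a general member they are not isomorphic, since only $JD_2$ moves. The type of $P(\tC,C)$ has $b/2-1>0$ entries equal to $1$, so $P(\tC,C)\neq JD_1\times JD_2$. By Lemma \ref{irr}(a) it is irreducible. \qed

\section{Special subvarieties of the Prym loci in every dimension}

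We now prove Theorem \ref{B}. Since $\overline{\Pl}_{g,[2]}\subset\overline{\Pl}_g$, it is enough to construct the examples in the first locus and to prove the upper bound in the second.

\subsection{Special subvarieties of dimension $d(g)$}
For $0\le h\le3$ the Prym map on $\RR_{h,4}$ dominates the corresponding moduli space of abelian varieties of dimension $h+1$ (see \cite{lo,nr}). Indeed, let $\eta$ be the line bundle defining a general cover. The codifferential is the multiplication map on $S^2H^0(K_C\otimes\eta)$. It is clearly injective for $h=0,1$. For $h=2$ the image of $C$ under $|K_C\otimes\eta|$ is a plane quartic, and for $h=3$ it is a smooth non-hyperelliptic sextic of genus $3$ in $\PP^3$. Neither lies on a quadric.

Write $g=p_1+\dots+p_n$, with $k$ parts equal to $4$ and, if $s>0$, one part equal to $s$. Note that $n\geq2$. For $i\in\Z/n$ take a cover $\tX_i\to X_i$ in $\RR_{p_i-1,4}$, with ramification points $l_i,l_i',r_i,r_i'$. Identify $r_i$ with $l_{i+1}$ and $r_i'$ with $l_{i+1}'$. This gives a Beauville cover $\tX$. Theorem \ref{glue} yields a special subvariety $Z\subset\overline{\Pl}_{g,[2]}$ of dimension
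\[
\sum_i\frac{p_i(p_i+1)}2=d(g).
\]

Let us prove (G2). For very general components the varieties $P(\tX_i,X_i)$ are simple and pairwise non-isogenous. So a direct factor of $P(\tX)$ corresponds to a subset $I\subset\Z/n$, and $\Lambda$ is stable under the projection onto $\bigoplus_{i\in I}H_1(\tX_i,\Q)^-$. Suppose that $I$ is nonempty and proper, and choose $j\in I$ with $j+1\notin I$.

Take paths $c_i$ in $\tX_i$ from $l_i$ to $r_i$. They form a loop in $\tX$, so $\sum_i(1-\sigma)c_i\in\Lambda$. Therefore
\[
\lambda:=\sum_{i\in I}(1-\sigma)c_i\in\Lambda .
\]
Take a path $c$ in $\tX_j$ from $r_j$ to $r_j'$ and a path $c'$ in $\tX_{j+1}$ from $l_{j+1}'$ to $l_{j+1}$. Then $\lambda':=(1-\sigma)(c+c')\in\Lambda$. We may choose $c_j$ and $c$ so that the closed curves $(1-\sigma)c_j$ and $(1-\sigma)c$ meet only at $r_j$, transversally. Then $\frac12Q(\lambda,\lambda')=\pm\frac12$, a contradiction. Hence $P(\tX)$ is irreducible.

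A moduli space of polarized abelian varieties contains CM points and modular curves, so $Z$ contains a Shimura curve. Irreducibility is an open condition. By Lemma \ref{curves}(a) infinitely many Shimura curves satisfy (G1) and (G2).

\subsection{The upper bound}

\begin{LEM}\label{bound}
Consider a family of connected smooth double covers with $b$ branch points whose Prym varieties have dimension $p\geq1$ and form a special family of dimension $d$. Then $d\le 3p-b/2$. If $d<p(p+1)/2$, then
\[
d\le\max\{2p-1,\ 2p+1-b/2\}.
\]
The same holds, with $b=6$, for Jacobians of smooth curves of genus $p\geq2$.
\end{LEM}

\begin{proof}
We may assume $d>0$. Work at a general point of the family, and let $H=H^{1,0}\oplus H^{0,1}$ be the first cohomology of the abelian variety. Let $\mathfrak g$ be the sum of the noncompact simple factors of the real Lie algebra of the generic Mumford--Tate group. The tangent space to the special subvariety is $\mathfrak g^{-1,1}$. We view $\xi\in\mathfrak g^{-1,1}$ as the symmetric form $Q(\xi\,\cdot,\cdot)$ on $H^{1,0}$.

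Every $\xi$ comes from a deformation of the cover. So this form factors through the multiplication map
\[
S^2H^{1,0}\longrightarrow H^0(\tC,2K_{\tC})^+ .
\]
The target has dimension $3h-3+b=3p-b/2$, which gives the first bound. For Jacobians the target is the space of quadratic differentials, of dimension $3p-3$.

Suppose first that $H$ is a reducible $\mathfrak g$-module. The complex structure is the sum of an element of $\mathfrak g$ and of an operator commuting with $\mathfrak g$. So there is a submodule $0\neq U\subsetneq H$ with $U=U^{1,0}\oplus U^{0,1}$: take an eigenspace of that operator, or any nonzero proper submodule if the operator is scalar. Replacing $U$ by $\overline U$ if necessary, assume $\dim U^{1,0}\geq\dim U^{0,1}$. Put $U_1=U^{1,0}$ and $U_2=U^\perp\cap H^{1,0}$. Both are nonzero, and
\[
\dim U_1+\dim U_2=\dim U^{1,0}+p-\dim U^{0,1}\geq p .
\]
Since $\xi U\subset U$, every $\xi$ vanishes on the span $U_1\cdot U_2$ of the products. The curve is irreducible, so Hopf's lemma \cite[p.~108]{acgh} gives $\dim U_1\cdot U_2\geq p-1$. Hence $d\le 2p+1-b/2$.

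Suppose now that $H$ is irreducible. By Satake's classification \cite{satake}, $\mathfrak g$ is simple and $H$ is, up to duality, one of the following:
\begin{itemize}
\item the standard representation of $\mathfrak{sp}(2p,\R)$;
\item the standard representation of $\mathfrak{su}(m,n)$ with $m+n\geq3$, or of $\mathfrak{so}^*(2n)$;
\item an exterior power of the standard representation of $\mathfrak{su}(n,1)$;
\item a spin or half-spin representation of $\mathfrak{so}(n,2)$ with $n\geq5$.
\end{itemize}
In the first case $d=p(p+1)/2$. The second case does not occur, since there is no invariant alternating form. In the last two cases $d=n<\dim H=2p$.
\end{proof}

Let $Z\subset\overline{\Pl}_g$ be a special subvariety satisfying (G2), with $g\geq6$. Then $Z\neq\A_g$, because $3g<g(g+1)/2$. Note also that $2g+1\le 5g/2-2\le d(g)$.

Beauville covers with Prym variety of dimension $g$ have finitely many topological types. So by \ref{beau} the subvariety $Z$ is dominated by an irreducible family, either of Jacobians of smooth curves, or of irreducible Prym varieties of Beauville covers of a fixed topological type. In the first case Lemma \ref{bound} gives $\dim Z\le 2g-1$.

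In the second case we may label the components after a finite base change. We ignore those with zero Prym variety. Let the $i$-th component have $b_i$ branch points and a Prym variety of dimension $p_i$. By Lemma \ref{formal}(d) these Prym varieties form special families, of dimensions $d_i$ with $\dim Z\le\sum d_i$.

If some $b_i\le2$, then $P(\tX_i,X_i)$ is a direct factor of $P(\tX)$ by \ref{beau}. So $p_i=g$, and Lemma \ref{bound} gives $\dim Z\le 2g+1\le d(g)$.

Otherwise all $b_i\geq4$. If $p_i\le4$, then $d_i\le p_i(p_i+1)/2=d(p_i)$. If $p_i\geq5$, then $d_i\le 3p_i-2<p_i(p_i+1)/2$, so Lemma \ref{bound} gives $d_i\le2p_i-1\le d(p_i)$. Finally, $5p/2-d(p)$ equals $0,\frac32,2,\frac32$ for $p\equiv0,1,2,3$ modulo $4$. It is therefore a subadditive function of $p$, and
\[
\dim Z\le\sum_i d(p_i)\le d(g).
\]
This completes the proof of Theorem \ref{B}(1). \qed

\subsection{Irreducible curves with two nodes}
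Take the covers $\tC\to C$ of Example 4 with $b=4$. There are two ramification points over $0$ and two over $\infty$. Identify each point over $0$ with a different point over $\infty$. We get an irreducible Beauville cover $\tX$ with two nodes, and Theorem \ref{glue} gives a special threefold in $\overline{\Pl}_{g,[2]}$. It remains to prove (G2).

The involution $\tau$ of \ref{fibre} exchanges the two nodes, so it acts on $P(\tX)$. The lattices of $\im(1\pm\tau)$ are $\Lambda\cap\pi_i^*H_1(D_i,\Q)$ for $i=1,2$. Let $\epsilon_i\in H_1(D_i,\Z)$ be the class of the closed curve lying over an arc from $0$ to $\infty$. Modulo $2$ it does not depend on the arc and it is nonzero, since it corresponds to the difference of two distinct Weierstrass points. The map $\pi_{i*}$ is surjective on integral homology, because $\pi_i$ is a ramified double cover. So \eqref{lattice} gives
\[
\pi_{i*}\Lambda=2H_1(D_i,\Z)+\Z\epsilon_i .
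\]
Since $\Lambda$ is unimodular, a class $\pi_i^*a$ lies in $\Lambda$ if and only if $\frac12Q(a,\pi_{i*}\Lambda)\subset\Z$. This means that $a$ is integral and $Q(a,\epsilon_i)$ is even. These classes $a$ form a sublattice of index $2$ in $H_1(D_i,\Z)$, and $\frac12Q(\pi_i^*a,\pi_i^*a')=Q(a,a')$. Hence the polarizations of $\im(1\pm\tau)$ have type $(1,\dots,1,2)$ and are pulled back from $JD_1$ and $JD_2$. By Lemma \ref{irr}(b), $P(\tX)$ is irreducible. This proves Theorem \ref{B}(2). \qed

\end{document}
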